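\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\pl}{\preccurlyeq}
\DeclareMathOperator{\dv}{div}

\title{\Large\textbf{Double Sampling from a Single Trajectory:\\ Dimension-Free Rates for Quadratic Functionals of a Diffusion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of quadratic functionals of the drift of a diffusion on the $d$-dimensional torus, from one trajectory observed continuously up to time $T$. Examples include the mean squared Bellman residual and the entropy production rate. Such functionals are easy to estimate from two independent increments started at the same state, but a trajectory in high dimension seldom returns close to a state it has left. We construct a surrogate for the missing increment from the recent past of the path. For an $s$-H\"older drift, the resulting estimator has error $O(T^{-s/(2s+1)})$ in every dimension. Neither reversibility nor extra smoothness of the invariant density is required. We prove that this rate is minimax optimal when $d\ge4s+4$. When $d>4s+4$, it is polynomially faster than the optimal rate in the corresponding Gaussian white noise model. The exponent does not depend on the dimension, although the constants do.
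\end{abstract}

\section{Introduction}

Quadratic functionals have been a test case for nonparametric statistics since the work of Bickel and Ritov \cite{BR}; see also \cite{BM,RLTV}. In density estimation, regression and white noise, the best error for an $s$-smooth function of $d$ variables is of order $n^{-\min\{1/2,\,4s/(4s+d)\}}$. The exponent tends to zero as $d$ grows.

For Markov processes, quadratic functionals of the drift arise in several fields. In reinforcement learning, a value function can be assessed by its mean squared Bellman residual \cite{Baird,SB}. In stochastic thermodynamics, the distance of a steady state from equilibrium is measured by its entropy production rate \cite{JQQ}. Each is the stationary average of the square of a conditional mean.

The square of a mean is estimated without bias by the product of two independent samples. A single trajectory supplies only one increment from each state, and this is known as the \emph{double sampling problem} \cite{Baird,SB,ZY}. One can wait for the path to return close to the same state, or fit the conditional mean by regression. Both remedies deteriorate quickly with the dimension. For entropy production, the difficulty is described in \cite{LHGF}, and overcoming the curse of dimensionality is listed as an open problem in \cite{VVH}.

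It is therefore natural to ask whether the exponent of the best possible rate must tend to zero with the dimension, as it does in regression. We show that, for continuously observed diffusions, it does not.

\subsection{Contributions}

\paragraph{Methodology.} We construct a statistic of the recent past whose conditional mean, given the present state, is a smoothed version of the drift at that state. It can therefore replace a second, independent increment. Its bias is removed by corrections whose order grows with $d$. We show that all of these corrections together have less variance than the leading term.

\paragraph{Theory.} For every $d$ and every non-integer $s>0$, we estimate $\int b^\top Ab\,\dd\mu$ at the rate $T^{-s/(2s+1)}$, with no logarithmic factor. We prove a matching lower bound for $d\ge4s+4$. For example, if $s=3/2$ and $d=100$, the minimax exponent is $3/8$, whereas the white noise exponent is $3/53$.

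\paragraph{Applications.} We obtain the same upper and lower bounds for the mean squared Bellman residual and for the entropy production rate. We also bound the excess risk of Bellman residual minimisation over a linear class.

\subsection{Related Work}

\paragraph{Inference for Multidimensional Diffusions.} The drift itself can be estimated at the rate $T^{-s/(2s+d)}$, up to logarithms \cite{Strauch,NR}. A plug-in estimator with a first-order correction then has a remainder of order $T^{-2s/(2s+d)}$. When $s$ is large relative to $d$, the model is asymptotically equivalent to a Gaussian one \cite{DR}. Our results show that the Gaussian analogy predicts the wrong rate for quadratic functionals when $d>4s+4$. We are not aware of an earlier rate for these functionals, over H\"older classes, whose exponent stays bounded away from zero as $d\to\infty$.

\paragraph{The Double Sampling Problem.} Standard remedies introduce an auxiliary function class for the conditional mean \cite{ASM,Dai}, or replace the residual by another criterion \cite{JZ}. Zhu and Ying \cite{ZY} use the next increment as a second sample. For time step $h$ they bound the bias by $O(h^2)$, which in the diffusion scaling is also the order of the objective. The problem persists in recent continuous-time methods \cite[Remark 6.1]{HQZZ}. A related obstruction occurs for random walks in random environment, where the moments that a path reveals directly involve at most one step from which return is impossible \cite{AE}.

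\paragraph{Estimation of Entropy Production.} Existing estimators use kernel smoothing \cite{LHGF}, projection onto a basis \cite{FR}, or optimisation over currents \cite{VVH,OIDS}. The variance sum rule \cite{VSR} obtains one part of the entropy production from short-time correlations. The other part involves the force or the invariant density. Omitting it leaves a lower bound, which is what \cite{BD} use in a high-dimensional example.

\paragraph{Techniques.} Removing bias order by order is the principle behind higher-order influence functions \cite{RLTV}. There the factors of each correction come from independent observations, whereas ours come from one short stretch of the path. Our basic statistic is related to the integration by parts formula for diffusion bridges \cite{RT}. The lower bound combines Ingster's mixture method \cite{IS} with an energy estimate as in \cite{Wu}.

\subsection{Paper Organisation}
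Section \ref{sec:prelim} sets out the model, and Section \ref{sec:method} constructs the estimator. Section \ref{sec:theory} states the upper and lower bounds, which Section \ref{sec:app} applies to our two examples. Section \ref{sec:conc} discusses limitations. The proofs are in the Appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Functions on $\mathbb T^d=\R^d/\mathbb Z^d$ are identified with periodic functions on $\R^d$. We write $p_t$ for the density of $\mathcal N(0,tI_d)$, and set $\Lambda=\log T$. Constants $C$ depend only on $d$ and on the parameters $s,R$ below, and $T$ is always sufficiently large. We write $x\lesssim y$ if $|x|\le Cy$, and $x\pl y$ if $|x|\le C\Lambda^Cy$. An object is \emph{known} if it does not depend on the drift.

\subsection{The Model}
We observe, on $[0,T]$, the solution of
\begin{equation}\label{eq:sde}
\dd X_t=b(X_t)\,\dd t+\dd W_t,
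\end{equation}
where $W$ is a standard Brownian motion in $\R^d$.

\begin{assumption}\label{ass}
For a known non-integer $s>0$ and a known $R>0$, the drift belongs to $\mathcal B=\{b:\mathbb T^d\to\R^d:\|b\|_{C^s}\le R\}$. The process is stationary on $\mathbb T^d$.
\end{assumption}

This assumption is in force throughout. We denote by $\mu$ both the invariant law on $\mathbb T^d$ and its density. The time reversal of $X$ has drift $b^*=-b+\nabla\log\mu$. We write $p^b_t(y,z)$ for the transition density on $\R^d$, and put $q_t(y,z)=p_t^b(y,z)/p_t(z-y)$. For a known matrix field $A\in C^s(\mathbb T^d;\R^{d\times d})$, our target is
\[
Q_A(b)=\int_{\mathbb T^d}b^\top A\,b\,\dd\mu .
\]

\subsection{Scales}
For a function $g$ on $\R^d$, let $g_r=r^{-d}g(\cdot/r)$. Fix a smooth radial $\varphi$, supported in the unit ball, with integral one and vanishing moments of orders $1,\dots,\lceil2s\rceil+5$. Let $\psi=\varphi_{1/2}-\varphi$, so that $\psi_r=\varphi_{r/2}-\varphi_r$. By Newton's theorem, a smooth radial function with integral zero, supported in the unit ball, is the Laplacian of a smooth radial function supported in that ball. Applying this twice gives $\psi=\Delta\tilde\psi$ and $\tilde\psi=\Delta\tilde\chi$.

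A \emph{band of scale $r$} is a function $g_r*b^\alpha$, where $g\in\{\psi,\tilde\psi\}$ and $b^\alpha$ is a coordinate of $b$. The moment conditions give
\begin{equation}\label{eq:band}
\|g_r*b\|_\infty+\|b-\varphi_r*b\|_\infty\lesssim r^s,\qquad
\int_{\mathbb T^d}(b-\varphi_r*b)\cdot f\,\dd x\lesssim r^{s+s'}\|f\|_{C^{s'}}
\end{equation}
for $s'\in\{s,s+1\}$. The second bound follows from Parseval's identity on dyadic blocks. We shall use the parameters
\[
\eta=\frac1{8s+4},\qquad v_T=T^{-\frac s{2s+1}}=T^{2\eta-\frac12},\qquad\varepsilon=T^{\eta-\frac12},\qquad
\nu=\frac{\eta}{(2s+1)(4d+4s+4)},\qquad m=\lceil1/\nu\rceil .
\]
Fix a dyadic number $r_0\asymp T^{-\nu}$, so that $r_0^{m/2}\lesssim\varepsilon$. We call $\bar b=\varphi_{r_0}*b$ the \emph{coarse part} of the drift. Its coordinates are bounded by $B=R\|\varphi\|_{L^1}$.

\section{Methodology}\label{sec:method}

\subsection{The Double Sampling Problem}
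Suppose that $Y_t$ depends only on the path up to time $t$, and that $\E[Y_t\mid X_t=x]=b(x)$. Then $T^{-1}\int_0^TY_t^\top A(X_t)\,\dd X_t$ is unbiased for $Q_A(b)$. The obvious candidate is $Y_t=(X_t-X_{t-h})/h$, but its conditional mean tends to $-b^*(x)$ as $h\to0$. For $A=I_d$ it therefore estimates $-\int b\cdot b^*\dd\mu$, which for a reversible process is $-Q_A(b)$.

The underlying difficulty is that conditioning on the present state turns the past into a bridge. A bridge depends on $b$ only through its curl and $\nabla(\dv b+|b|^2)$ \cite{RT}. In particular, it carries no information about a constant drift. We therefore measure the fine scales of $b$ with short bridges, and obtain the coarse part separately.

\subsection{Measuring the Drift with a Bridge}
Let $r\le1$ and $\tau=r^2$, and consider the path on an interval of length $\tau$, which we label $[0,\tau]$. Denote its endpoints by $y=X_0$ and $z=X_\tau$. The Brownian bridge has drift and marginal density
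\[
\beta(t,u)=\frac{z-u}{\tau-t},\qquad\pi(t,u)=\frac{p_t(u-y)\,p_{\tau-t}(z-u)}{p_\tau(z-y)} .
\]
Fix a smooth $\vartheta$, supported in $[0.9,0.95]$, with integral one, and put $\theta(t)=\tau^{-1}\vartheta(t/\tau)$. Take a band $f=g_r*b^\alpha$, with $g=\Delta\chi$, and a point $a\in\R^d$ called the \emph{anchor}. Set $\gamma(u)=r^2\chi_r(u-a)$ and
\begin{equation}\label{eq:probe}
J=\theta\,\Delta\gamma\,e_\alpha-2\theta\,(\partial_\alpha\gamma)\,\beta-2\theta'\gamma\,e_\alpha,\qquad
Z=\int_0^\tau\frac{J}{\pi}(t,X_t)\cdot\big(\dd X_t-\beta(t,X_t)\,\dd t\big).
\end{equation}
We call $Z$ the \emph{probe} of $f$ at $a$. Given its endpoints, the path is a semimartingale, so $Z$ is the limit in probability of its Riemann sums. We fix a Borel version, and define
\[
h(y,z,a)=q_\tau(y,z)\,\E[Z\mid X_0=y,X_\tau=z].
\]

\begin{proposition}\label{prop:probe}
We have
\begin{equation}\label{eq:h}
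h(y,z,a)=\int_0^\tau\!\!\int q_t(y,u)\,J(t,u)\cdot\big(b(u)+\nabla_u\big)q_{\tau-t}(u,z)\,\dd u\,\dd t .
\end{equation}
In the expansion of $h$ in powers of $b$, the term of order zero vanishes, and the term of order one is $f(a)$ for all $y,z$. Under the Brownian bridge, $\|Z\|_{L^4}\lesssim r^{-1}$ if $|y-a|+|z-a|\lesssim r$, and $\|Z\|_{L^4}\lesssim r^{-1}e^{|y-z|^2/(16\tau)}$ if $a=z$.
\end{proposition}
\begin{proof}See Appendix \ref{app:probe}.\end{proof}

\subsection{A Surrogate for the Second Sample}
Summing probes over dyadic scales recovers the fine part of $b$ to first order. The errors are integrals of products of bands. Each such product can be measured by several probes on disjoint time intervals, which creates errors of higher order, and we repeat the procedure $m$ times.

Two facts make this affordable. First, every probe can be placed at a time when the path is still within a bounded multiple of the probe's scale from its anchor. Second, a product of bands of scales $r_1,\dots,r_n$ always occurs with a weight $\pl\prod_lr_l^{1/2}$. Its size is then $\pl\prod_lr_l^{s+1/2}$, and the noise in measuring it is $\pl\prod_lr_l^{-1/2}$. Any error larger than $\varepsilon$ can thus be measured with noise $\pl\varepsilon^{-1/(2s+1)}$, whatever its order.

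\begin{proposition}\label{prop:surrogate}
Let $c:\mathbb T^d\to[-B,B]^d$ be a known measurable function, and put $\delta=\|c-\bar b\|_{L^2}$. Let $r_*\in[T^{-1},r_0)$ be dyadic. There is a known $\R^d$-valued functional $G$ of the path on $[-1,0]$ such that $\Gamma(x)=\E[G\mid X_0=x]$ satisfies
\[
\big\|\Gamma-(\varphi_{r_*}*b-\bar b)\big\|_{L^2}\pl\varepsilon+r_0^{1/2}\delta,\qquad
(\E|G|^2)^{1/2}\lesssim r_*^{-1}+\Lambda^C\varepsilon^{-1/(2s+1)} .
\]
\end{proposition}
\begin{proof}See Appendix \ref{app:surrogate}.\end{proof}

We write $G_t$ for this functional applied to the path on $[t-1,t]$.

\subsection{The Estimator}
Divide $[0,T]$ into $m+1$ equal blocks. Let $I_1,\dots,I_{m+1}$ be these blocks with their first two units of time removed. We use the first $m$ to estimate $\bar b$.

Let $e(x)$ be the vector of real orthonormal trigonometric functions of degree at most $r_0^{-2}$ in each variable. Start from $c_0=0$. For $k=1,\dots,m$, construct $G$ with $c=c_{k-1}$ and $r_*\asymp\varepsilon^{1/(2s+1)}$, and compute
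\[
\hat M=\frac1{|I_k|}\int_{I_k}e(X_t)e(X_t)^\top\dd t,\qquad
S^\alpha=\frac1{|I_k|}\int_{I_k}e(X_t)\,\big(\dd X^\alpha_t-G^\alpha_t\,\dd t\big).
\]
Let $\mu_->0$ be a known lower bound for $\mu$ over $\mathcal B$. If the eigenvalues of $\hat M$ are at least $\mu_-/2$, let $c_k^\alpha$ be the function $e^\top\hat M^{-1}S^\alpha$ clipped to $[-B,B]$. Otherwise let $c_k=0$.

Finally, construct $G$ with $c=c_m$ and $r_*\asymp T^{-2\eta}$, and define
\begin{equation}\label{eq:est}
\hat Q_A=\frac1{|I_{m+1}|}\int_{I_{m+1}}\big(c_m(X_t)+G_t\big)^\top A(X_t)\,\dd X_t .
\end{equation}

\begin{remark}
The surrogate $c_m(X_t)+G_t$ does not depend on $A$. Only the coarse part, which involves $T^{O(\nu d)}$ coefficients, is learned by comparing distant times. All finer scales are measured within windows whose length tends to zero.
\end{remark}

\section{Theoretical Results}\label{sec:theory}

\subsection{Preliminary Results}
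The error in $c$ enters Proposition \ref{prop:surrogate} with the factor $r_0^{1/2}$. Consequently each block improves the estimate of the coarse part by a power of $T$, until it is accurate enough.

\begin{proposition}\label{prop:pilot}
Uniformly over $b\in\mathcal B$, we have $\E\|c_m-\bar b\|_{L^2}^2\lesssim v_T^2$.
\end{proposition}
\begin{proof}See Appendix \ref{app:upper}.\end{proof}

\subsection{Main Results}
Our first theorem holds in every dimension.

\begin{theorem}\label{thm:upper}
Let $d\ge1$ and $A\in C^s(\mathbb T^d;\R^{d\times d})$. Then
\[
\sup_{b\in\mathcal B}\E_b\big(\hat Q_A-Q_A(b)\big)^2\le C\|A\|_{C^s}^2\,T^{-\frac{2s}{2s+1}} .
\]
\end{theorem}
\begin{proof}See Appendix \ref{app:upper}.\end{proof}

In high dimension, no estimator has a faster rate.

\begin{theorem}\label{thm:lower}
Let $d\ge4s+4$. Suppose that $A\in C^s$ is symmetric, positive semidefinite and not identically zero. Then
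\[
\liminf_{T\to\infty}\ T^{\frac{2s}{2s+1}}\inf_{\hat Q}\sup_{b\in\mathcal B}\E_b\big(\hat Q-Q_A(b)\big)^2>0,
\]
where the infimum is over all estimators. This remains true if the supremum is restricted to divergence-free drifts.
\end{theorem}
\begin{proof}See Appendix \ref{app:lower}.\end{proof}

\begin{remark}
We have $s/(2s+1)>4s/(4s+d)$ exactly when $d>4s+4$. A given accuracy $\delta$ is reached with $T=O(\delta^{-2-1/s})$, whereas white noise requires $T$ of order $\delta^{-1-d/(4s)}$ in this range.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{The Mean Squared Bellman Residual}
Consider policy evaluation for \eqref{eq:sde}, with a known bounded reward $\ell$ and discount rate $\lambda\ge0$. The mean squared Bellman residual of a known function $V\in C^{s+2}(\mathbb T^d)$ is
\[
\mathcal R(V)=\int\big(\ell-\lambda V+\tfrac12\Delta V+b\cdot\nabla V\big)^2\dd\mu .
\]

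\begin{corollary}\label{cor:bellman}
In every dimension, $\mathcal R(V)$ can be estimated with root mean squared error $O(v_T)$, uniformly over $\mathcal B$. This rate is minimax optimal if $d\ge4s+4$ and $V$ is not constant. Moreover, let $\mathcal V$ be a compact subset of a finite-dimensional subspace of $C^{s+2}$. Then there is an estimator $\hat V\in\mathcal V$ with $\E\,\mathcal R(\hat V)-\min_{\mathcal V}\mathcal R=O(v_T)$, uniformly over $\mathcal B$.
\end{corollary}
\begin{proof}See Appendix \ref{app:app}.\end{proof}

\subsection{The Entropy Production Rate}
The entropy production rate of \eqref{eq:sde} is \cite{JQQ}
\[
\mathsf e(b)=2\int\big|b-\tfrac12\nabla\log\mu\big|^2\dd\mu .
\]

\begin{corollary}\label{cor:ep}
In every dimension, $\mathsf e(b)$ can be estimated with root mean squared error $O(v_T)$, uniformly over $\mathcal B$. This rate is minimax optimal if $d\ge4s+4$.
\end{corollary}
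\begin{proof}See Appendix \ref{app:app}.\end{proof}

\section{Conclusion}\label{sec:conc}
We have shown that one continuous trajectory suffices to estimate quadratic functionals of the drift at a rate whose exponent does not depend on the dimension, and that this rate is optimal for $d\ge4s+4$.

The result concerns rates only. The number of correction terms, and with it the constants, grows very quickly with $d$, and we do not propose \eqref{eq:est} as a practical algorithm. We do not claim that the rate is optimal for $d<4s+4$. It would be interesting to control the constants, to adapt to unknown smoothness, and to allow discrete observations or a state-dependent diffusion coefficient.

\begin{thebibliography}{99}\small
\bibitem{AE} O. Adelman and N. Enriquez. Random walks in random environment: what a single trajectory tells. \emph{Israel J. Math.} 142, 2004.
\bibitem{ASM} A. Antos, C. Szepesv\'ari and R. Munos. Learning near-optimal policies with Bellman-residual minimization based fitted policy iteration and a single sample path. \emph{Mach. Learn.} 71, 2008.
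\bibitem{Ar} D. G. Aronson. Non-negative solutions of linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa} 22, 1968.
\bibitem{BD} M. Baiesi and I. Di Terlizzi. CYNAR: a trajectory-based estimator of entropy production. arXiv:2609.39654, 2026.
\bibitem{Baird} L. Baird. Residual algorithms: reinforcement learning with function approximation. \emph{ICML}, 1995.
\bibitem{BR} P. J. Bickel and Y. Ritov. Estimating integrated squared density derivatives: sharp best order of convergence estimates. \emph{Sankhy\=a A} 50, 1988.
\bibitem{BM} L. Birg\'e and P. Massart. Estimation of integral functionals of a density. \emph{Ann. Statist.} 23, 1995.
\bibitem{Dai} B. Dai et al. SBEED: convergent reinforcement learning with nonlinear function approximation. \emph{ICML}, 2018.
\bibitem{DR} A. Dalalyan and M. Rei\ss. Asymptotic statistical equivalence for ergodic diffusions: the multidimensional case. \emph{Probab. Theory Related Fields} 137, 2007.
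\bibitem{VSR} I. Di Terlizzi et al. Variance sum rule for entropy production. \emph{Science} 383, 2024.
\bibitem{Fr} A. Friedman. \emph{Partial Differential Equations of Parabolic Type}. Prentice-Hall, 1964.
\bibitem{FR} A. Frishman and P. Ronceray. Learning force fields from stochastic trajectories. \emph{Phys. Rev. X} 10, 2020.
\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.
\bibitem{HP} U. G. Haussmann and E. Pardoux. Time reversal of diffusions. \emph{Ann. Probab.} 14, 1986.
\bibitem{HQZZ} M. Hernandez, X. Qing, M. Zhou and Y. Zhu. Continuous-time policy gradient from discrete data: convergence analysis and model-free algorithms. arXiv:2610.28580, 2026.
\bibitem{IS} Yu. I. Ingster and I. A. Suslina. \emph{Nonparametric Goodness-of-Fit Testing under Gaussian Models}. Springer, 2003.
\bibitem{JZ} Y. Jia and X. Y. Zhou. Policy evaluation and temporal-difference learning in continuous time and space: a martingale approach. \emph{J. Mach. Learn. Res.} 23, 2022.
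\bibitem{JQQ} D.-Q. Jiang, M. Qian and M.-P. Qian. \emph{Mathematical Theory of Nonequilibrium Steady States}. Springer, 2004.
\bibitem{LHGF} J. Li, J. M. Horowitz, T. R. Gingrich and N. Fakhri. Quantifying dissipation using fluctuating currents. \emph{Nat. Commun.} 10, 2019.
\bibitem{NR} R. Nickl and K. Ray. Nonparametric statistical inference for drift vector fields of multi-dimensional diffusions. \emph{Ann. Statist.} 48, 2020.
\bibitem{OIDS} S. Otsubo, S. Ito, A. Dechant and T. Sagawa. Estimating entropy production by machine learning of short-time fluctuating currents. \emph{Phys. Rev. E} 101, 2020.
\bibitem{Pa} A. Pazy. \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}. Springer, 1983.
\bibitem{RLTV} J. Robins, L. Li, E. Tchetgen and A. van der Vaart. Higher order influence functions and minimax estimation of nonlinear functionals. \emph{IMS Collections} 2, 2008.
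\bibitem{RT} S. Roelly and M. Thieullen. Duality formula for the bridges of a Brownian diffusion: application to gradient drifts. \emph{Stochastic Process. Appl.} 115, 2005.
\bibitem{Strauch} C. Strauch. Sharp adaptive drift estimation for ergodic diffusions: the multivariate case. \emph{Stochastic Process. Appl.} 125, 2015.
\bibitem{SB} R. S. Sutton and A. G. Barto. \emph{Reinforcement Learning: An Introduction}, 2nd edition, Chapter 11. MIT Press, 2018.
\bibitem{VVH} T. Van Vu, V. T. Vo and Y. Hasegawa. Entropy production estimation with optimal current. \emph{Phys. Rev. E} 101, 2020.
\bibitem{Wu} L. Wu. A deviation inequality for non-reversible Markov processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 36, 2000.
\bibitem{ZY} Y. Zhu and L. Ying. Borrowing from the future: an attempt to address double sampling. \emph{MSML}, 2020.
\end{thebibliography}

\appendix

\section{Existing Results}\label{app:existing}
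The following facts are classical, and hold uniformly over $\mathcal B$.

\paragraph{Densities \cite{Ar,GT}.} For $t\le1$, we have $p_t^b(y,z)\lesssim p_{Ct}(z-y)$. The transition density on $\mathbb T^d$ at time one, and the density $\mu$, lie between two positive constants. Moreover, $\|\mu\|_{C^{s+1}}\lesssim1$.

\paragraph{Semigroups \cite{HP,Pa}.} Let $L=\frac12\Delta+b\cdot\nabla$ and $L^*=\frac12\Delta+b^*\cdot\nabla$. Their semigroups $P_t$ and $P_t^*$ are adjoint on $L^2(\mu)$, and $P_t^*$ is the semigroup of the reversed process. Both are analytic, so that $\|L^kP_t\|+\|L^{*k}P^*_t\|\le C_kt^{-k}$ for $t\le1$.

\paragraph{The Parametrix Series \cite{Fr}.} We have $q_t=1+\sum_{n\ge1}q_t^{(n)}$, and the series may be differentiated termwise in the starting point. Writing $v_0=y$, $v_{n+1}=z$ and $w_i=v_{i+1}-v_i$,
\begin{equation}\label{eq:qn}
q^{(n)}_t(y,z)=\int_{t_0+\dots+t_n=t}\int\Pi(v)\prod_{i=1}^n\frac{b(v_i)\cdot w_i}{t_i}\,\dd v_1\cdots\dd v_n\,\dd t_1\cdots\dd t_n .
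\end{equation}
Here $\Pi$ is the joint density of the Brownian bridge at the intermediate times. With $\tilde w_i=w_i-t_i(z-y)/t$, it is
\begin{equation}\label{eq:Pi}
\Pi(v)=(2\pi t)^{d/2}\prod_{i=0}^np_{t_i}(\tilde w_i).
\end{equation}

\medskip
We record three consequences. Let $Y$ be a functional of the path on $[-1,0]$, and let $Y_t$ be its shift to $[t-1,t]$. The Poincar\'e inequality for $\mu$ shows that $P_t$ contracts centred functions exponentially fast in $L^2(\mu)$. Together with the It\^o isometry, this gives, for $|I|\ge1$,
\begin{equation}\label{eq:var}
\operatorname{Var}\Big(\frac1{|I|}\int_IY_t\,\dd t\Big)+\operatorname{Var}\Big(\frac1{|I|}\int_IY_t\,\dd X^\alpha_t\Big)\lesssim\frac{\E Y^2}{|I|}.
\end{equation}
Next, let $\E^W_y$ denote Wiener measure started from $y$ at time $-1$. By Girsanov's theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:girs}
\E Y^2\lesssim\sup_y(\E_y^WY^4)^{1/2}.
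\end{equation}
Finally, let $0=t_0>t_1>\dots>t_N$. Given $X_0=u_0$, the vector $(X_{t_1},\dots,X_{t_N})$ has density
\begin{equation}\label{eq:skel}
\frac{\mu(u_N)}{\mu(u_0)}\prod_{i=1}^Np^b_{t_{i-1}-t_i}(u_i,u_{i-1})
\end{equation}
on $(\R^d)^N$. Given these points, the pieces of path between them are independent bridges.

\section{Proofs for Section \ref{sec:method}}

\subsection{The Probe}\label{app:probe}
\begin{proof}[Proof of Proposition \ref{prop:probe}]
Given its endpoints, $X$ has drift $b+\beta+\nabla_u\log q_{\tau-t}(u,z)$. Its density at time $t$ is $\pi(t,u)q_t(y,u)q_{\tau-t}(u,z)/q_\tau(y,z)$. Since $J/\pi$ is bounded for fixed $y,z,a$, the martingale part of $Z$ has mean zero, and \eqref{eq:h} follows.

The term of order zero in \eqref{eq:h} vanishes. The term of order one is $\iint J\cdot(b+\nabla U)$, where $U(t,u)=q^{(1)}_{\tau-t}(u,z)$. The backward Kolmogorov equation gives, in the sense of distributions,
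\[
\mathcal AU=-b\cdot\beta,\qquad\mathcal A=\partial_t+\tfrac12\Delta+\beta\cdot\nabla .
\]
Let $\xi=-2\theta\,\partial_\alpha\gamma$, which is smooth and compactly supported in $(0,\tau)\times\R^d$. From \eqref{eq:probe},
\[
\dv J=-\tfrac12\Delta\xi+\dv(\beta\xi)+\partial_t\xi=-\mathcal A^\dagger\xi,
\]
where $\mathcal A^\dagger$ is the formal adjoint of $\mathcal A$. Hence $\iint J\cdot\nabla U=\iint\xi\,\mathcal AU=-\iint\xi\,\beta\cdot b$. The term of order one is therefore
\[
\iint(J-\xi\beta)\cdot b=\iint(\theta\Delta\gamma-2\theta'\gamma)\,b^\alpha=\int g_r(u-a)\,b^\alpha(u)\,\dd u=f(a).
\]

The function $J$ is supported where $|u-a|\le r$ and $0.9\tau\le t\le0.95\tau$, and
\begin{equation}\label{eq:J}
|J|\lesssim\tau^{-1}r^{-d}(1+|z-a|/r).
\end{equation}
If $|y-a|+|z-a|\lesssim r$, then $\pi\gtrsim r^{-d}$ on this support. If $a=z$, then on this support
\[
\pi^{-1}\lesssim r^d\exp\Big(\frac{(|y-z|+r)^2}{1.8\tau}-\frac{|y-z|^2}{2\tau}\Big)\lesssim r^de^{|y-z|^2/(16\tau)} .
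\]
Under the Brownian bridge, $Z$ is an It\^o integral against a Brownian motion. Thus $\|Z\|_{L^4}\lesssim r\sup|J/\pi|$, which gives both bounds.
\end{proof}

\subsection{Expansion of the Errors}
By a \emph{factor} we mean either a band of dyadic scale at most $r_0$, or a coordinate of $\bar b$. The latter is called a \emph{coarse factor}, and is assigned the scale $r_0$.

\begin{lemma}\label{lem:expand}
Let $r\pl r_0$ and $\tau=r^2$. Suppose that $y,z,a$ are within $C\Lambda r$ of each other. Then $q_\tau(y,z)\pl1$ and $h(y,z,a)\pl1$. Moreover, each of the quantities
\[
\text{\emph{(i)} }\ q_\tau(y,z)-1,\qquad\qquad\text{\emph{(ii)} }\ h(y,z,a)-f(a)
\]
equals, up to a remainder $\pl\varepsilon$, a sum of $\pl1$ terms of the form
\[
\omega\int K(v)\prod_{l=1}^nf_l(v_{i_l})\,\dd v_1\cdots\dd v_k,\qquad
|K|\le r^d\prod_{i=0}^k\rho_i^{-d}\mathbf 1\{|v_{i+1}-v_i|\le\rho_i\}.
\]
Here $v_0=y$, $v_{k+1}=z$, $n\le k\le m+1$ and $\rho_i\pl r$. The $f_l$ are factors, with scales $r_l$. The kernel $K$ is known and may depend on $y,z,a$, while $\omega\ge0$ and the $\rho_i$ are known numbers. The weights satisfy
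\[
\omega\pl r^{1/2}\prod_lr_l^{1/2}\ \text{ in case \emph{(i)}},\qquad\omega\pl\prod_lr_l^{1/2}\ \text{ in case \emph{(ii)}}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: truncation of the series.} Let $t\asymp\tau$ and $|z-y|\lesssim\Lambda r$. We claim that
\begin{equation}\label{eq:geom}
|q_t^{(n)}(y,z)|+r|\nabla_yq_t^{(n)}(y,z)|\le(C\Lambda r)^n,\qquad n\ge1.
\end{equation}
Under $\Pi$, the $L^{n+1}$ norms of $w_i/t_i$ and $\tilde w_i/t_i$ are at most $C\Lambda\sqrt n\,t_i^{-1/2}$. Apply H\"older's inequality in \eqref{eq:qn}. The integral of $\prod_{i=1}^nt_i^{-1/2}$ over the simplex is $(\pi t)^{n/2}/\Gamma(n/2+1)$, and $n^{n/2}/\Gamma(n/2+1)\le C^n$. This bounds $q^{(n)}_t$. For the gradient, use $\nabla_y\Pi=\Pi\,\tilde w_0/t_0$. This adds one factor $t_0^{-1/2}$, and the same calculation applies.

By \eqref{eq:J}, $\iint|J|\lesssim\Lambda$. Hence \eqref{eq:h} and \eqref{eq:geom} show that the term of order $n$ in $h$ is $\lesssim\Lambda^2(n+1)(C\Lambda r)^{n-1}$. It follows that $q_\tau\pl1$ and $h\pl1$, and that the terms of order greater than $m$ contribute $\pl r^m\pl\varepsilon$. It remains to treat the orders $1\le n\le m$ in case (i), and, by Proposition \ref{prop:probe}, the orders $2\le n\le m$ in case (ii).

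\emph{Step 2: dyadic decomposition in time.} Put $\iota=0$ in case (i), and $\iota=1$ in case (ii). In case (ii), insert \eqref{eq:qn} into \eqref{eq:h}, and regard $u$ as one more vertex. Each term of order $n$ is then an integral over $k$ vertices $v_1,\dots,v_k$, and over $k+1$ durations with sum $\tau$. Exactly $n$ of the vertices carry one copy of $b$. The remainder of the integrand consists of bridge densities, the function $J$ if $\iota=1$, and $k'$ multipliers of the form $w_i/t_i$ or $\tilde w_i/t_i$. Each step has at most one multiplier. The possibilities are
\[
(k,k')=(n,n)\ \text{ in case (i)},\qquad(k,k')=(n+1,n+1)\ \text{ or }\ (n,n-1)\ \text{ in case (ii)}.
\]
The last two correspond to $\nabla_u$ and to $b(u)$ in \eqref{eq:h}. In all cases $2k-k'-2\iota=n-\iota$.

Split the durations into cells $\sigma_i^2/4<t_i\le\sigma_i^2$, with $\sigma_i\in\{r,r/2,r/4,\dots\}$. In a non-empty cell the largest $\sigma_i$ is comparable to $r$, so the cell has volume $\lesssim r^{2k}\prod_i(\sigma_i/r)^2$. Insert smooth cutoffs restricting to $|w_i|\le C\Lambda\sigma_i$. By \eqref{eq:Pi} and Gaussian tail bounds, the total error is smaller than any power of $T$.

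On the support of the cutoffs, the multiplier of step $i$ is $\pl\sigma_i^{-1}$. By \eqref{eq:Pi} and \eqref{eq:J}, the product of the bridge densities and, if present, $J$ is $\pl r^{-2\iota}r^d\prod_i\sigma_i^{-d}$. Integrating over the cell therefore gives a known smooth kernel bounded by
\begin{equation}\label{eq:cell}
C\Lambda^C\,r^{n-\iota}\prod_{i=0}^k\frac{\sigma_i}r\ \cdot\ r^d\prod_{i=0}^k\sigma_i^{-d}\mathbf 1\{|w_i|\le C\Lambda\sigma_i\}.
\end{equation}
Let $m_l$ be the smaller of the two scales $\sigma_i$ adjacent to the vertex carrying the $l$th copy of $b$. By \eqref{eq:Pi} and \eqref{eq:probe}, each derivative in this vertex multiplies the bound by at most $C\Lambda^C/m_l$. The same holds for mixed derivatives of bounded order.

The part of \eqref{eq:cell} after the dot has integral $\pl1$. Thus the cells in which some $\sigma_i<\varepsilon r$ contribute $\pl\varepsilon$ in total, and we discard them. This leaves $\pl1$ cells.

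\emph{Step 3: dyadic decomposition of the drift.} At each vertex, write
\[
b=\bar b+\sum_{r'}\psi_{r'}*b+O(\varepsilon),
\]
with $r'$ dyadic and $\varepsilon^{1/s}\le r'\le r_0$. The last part contributes $\pl\varepsilon$. Consider one of the $\pl1$ resulting products of factors, with scales $r_l$.

If the $l$th factor is a band with $r_l<m_l$, write $\psi_{r_l}*b=r_l^2\Delta(\tilde\psi_{r_l}*b)$, and integrate by parts twice in its vertex. No other factor depends on this vertex. We obtain another band of the same scale, and gain $(r_l/m_l)^2\le(r_l/m_l)^{1/2}$, up to logarithms. For every other factor, $1\pl(r_l/m_l)^{1/2}$.

Each step is adjacent to at most two vertices, so $\prod_l(m_l/r)\ge\prod_i(\sigma_i/r)^2$. Taking $\rho_i=C\Lambda\sigma_i$, the weight is therefore
\[
\omega\pl r^{n-\iota}\prod_i\frac{\sigma_i}r\prod_l\Big(\frac{r_l}{m_l}\Big)^{1/2}\le r^{n/2-\iota}\prod_lr_l^{1/2}.
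\]
Since $n\ge1$ when $\iota=0$, and $n\ge2$ when $\iota=1$, the lemma follows.
\end{proof}

\subsection{Measuring the Errors}
A \emph{diagram} is a function on $\mathbb T^d$ of the form
\begin{equation}\label{eq:diagram}
D(u_0)=\omega\int K(u_0,\dots,u_N)\prod_{l=1}^nf_l(u_{a_l})\,\mu(u_N)\,\dd u_1\cdots\dd u_N,\qquad
|K|\le\prod_{i=1}^N\rho_i^{-d}\mathbf 1\{|u_i-u_{i-1}|\le\rho_i\}.
\end{equation}
Here $N$ and $n$ are bounded by constants, $\rho_i\pl r_0$, and the $f_l$ are factors with scales $r_l$. The weight $\omega\ge0$ is known. The kernel $K$ is known, measurable, and invariant under simultaneous integer translations; no smoothness is required of it. We call $\rho_i$ the radius of step $i$, and $u_{a_l}$ the anchor of $f_l$. The diagram has \emph{grade $j$} if
\begin{equation}\label{eq:grade}
\omega\pl r_0^{j/2}\prod_{l=1}^nr_l^{1/2}.
\end{equation}

\begin{lemma}\label{lem:realise}
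Let $D$ be a diagram of grade $j\ge0$ whose factors are all bands. There is a known functional $F$ of the path on $[-1,0]$, with $(\E F^2)^{1/2}\pl\prod_lr_l^{-1/2}$, such that
\[
D(x)-\mu(x)\,\E[F\mid X_0=x]
\]
is a sum of $\pl1$ diagrams of grade $j+1$ and a remainder $\pl\varepsilon$.
\end{lemma}

\begin{proof}
\emph{Step 1: a long final step.} By invariance,
\[
\mu(u_N)=\int p_{r_0^2}(u_N-y)\,q_{r_0^2}(y,u_N)\,\mu(y)\,\dd y .
\]
Restrict this integral to $|y-u_N|\le\Lambda r_0$, at a cost $\lesssim\varepsilon$, and write $q=1+(q-1)$. By Lemma \ref{lem:expand}(i), the part $q-1$ yields diagrams of grade $j+1$ and a remainder $\pl\varepsilon$. The other part is a diagram of grade $j$ with the same bands. Its last step has radius $\Lambda r_0$, and its last vertex is not an anchor. We now call this diagram $D$.

\emph{Step 2: a step for each band.} Let $i(l)$ be the first index $i>a_l$ with $\rho_i\ge r_l$. It exists by Step 1. All steps between $a_l$ and $i(l)-1$ have radius less than $r_l$. Hence $|u_{i(l)-1}-u_{a_l}|\le Nr_l$ on the support of $K$.

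Fix $i$, and list the bands with $i(l)=i$ in order of increasing scale. Starting at $u_{i-1}$, insert one new vertex for each of them. For the band $l$, multiply $K$ by the uniform density of the new increment on the ball of radius $r_l$. These densities integrate to one, so $D$ is unchanged. The step from the last new vertex to $u_i$ has length at most $(n+1)\rho_i$.

After changing $\omega$ by a constant factor and relabelling, we again have the form \eqref{eq:diagram}. Now each band $l$ has its own step, of radius $r_l$, and both endpoints of this step are within $Cr_l$ of the anchor.

\emph{Step 3: the statistic.} Put $t_0=0$ and $t_i=t_{i-1}-\rho_i^2$. Then $t_N\ge-1$, because $\rho_i\pl r_0$. Let $Z_l$ be the probe of $f_l$, taken on the time interval of its own step, with anchor $X_{t_{a_l}}$. Define
\[
F=\omega\,\frac{K(X_{t_0},\dots,X_{t_N})}{\prod_ip_{\rho_i^2}(X_{t_{i-1}}-X_{t_i})}\prod_{l=1}^nZ_l .
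\]
The ratio is bounded by a constant. Under Wiener measure, the $Z_l$ are independent given $(X_{t_i})_i$. Proposition \ref{prop:probe}, \eqref{eq:girs} and \eqref{eq:grade} give
\[
(\E F^2)^{1/2}\lesssim\omega\prod_lr_l^{-1}\pl\prod_lr_l^{-1/2}.
\]

\emph{Step 4: its mean.} By \eqref{eq:skel} and the independence of the bridges,
\[
\mu(u_0)\,\E[F\mid X_0=u_0]=\omega\int K(u)\prod_{i=1}^NH_i\ \mu(u_N)\,\dd u_1\cdots\dd u_N .
\]
Here $H_i=h(u_i,u_{i-1},u_{a_l})$ if step $i$ belongs to the band $l$, and $H_i=q_{\rho_i^2}(u_i,u_{i-1})$ otherwise. Expand each $H_i$ by Lemma \ref{lem:expand}, with $r=\rho_i$. Since $H_i\pl1$ and $\omega\pl1$, the remainders contribute $\pl\varepsilon$. The product of the leading terms gives exactly $D$.

Every other product is a diagram, in which some steps have been subdivided. Indeed, the factor $r^d$ in Lemma \ref{lem:expand} cancels the factor $\rho_i^{-d}$ of the subdivided step. Each new factor brings the square root of its scale into the weight. If a step without a band is subdivided, the weight also gains $\rho_i^{1/2}\pl r_0^{1/2}$. If the step of the band $l$ is subdivided, that band disappears, and the term $r_l^{1/2}\le r_0^{1/2}$ in \eqref{eq:grade} is no longer needed for it. In both cases the new diagram has grade $j+1$.
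\end{proof}

\subsection{The Surrogate}\label{app:surrogate}
\begin{proof}[Proof of Proposition \ref{prop:surrogate}]
Fix a coordinate $\alpha$. For dyadic $r\in(r_*,r_0]$, let $f^{(r)}=\psi_r*b^\alpha$. These bands sum to $\varphi_{r_*}*b^\alpha-\bar b^\alpha$. Let $Z^{(r)}$ be the probe of $f^{(r)}$ on $[-r^2,0]$, with anchor $X_0$, multiplied by $\mathbf 1\{|X_{-r^2}-X_0|\le\Lambda r\}$. The last bound in Proposition \ref{prop:probe} and \eqref{eq:girs} give $\|Z^{(r)}\|_{L^2}\lesssim r^{-1}$. Thus $\|\sum_rZ^{(r)}\|_{L^2}\lesssim r_*^{-1}$.

By \eqref{eq:skel} and the invariance of $\mu$, the function $\mu(x)\big(f^{(r)}(x)-\E[Z^{(r)}\mid X_0=x]\big)$ equals
\[
\int_{|y-x|\le\Lambda r}p_{r^2}(x-y)\Big[f^{(r)}(x)\big(q_{r^2}(y,x)-1\big)-\big(h(y,x,x)-f^{(r)}(x)\big)\Big]\mu(y)\,\dd y+O(\varepsilon).
\]
By Lemma \ref{lem:expand}, this is a sum of $\pl1$ diagrams of grade $0$ and a remainder $\pl\varepsilon$. In the first term, the extra $r^{1/2}$ from case (i) accounts for the band $f^{(r)}$. Let $\mathcal D_0$ be the list of these diagrams for all $r$, and begin with $G^\alpha=\sum_rZ^{(r)}$.

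For $j=0,\dots,m-1$, treat each diagram in $\mathcal D_j$ as follows.
\begin{enumerate}
\item Replace each coarse factor by the corresponding coordinate of $c$, and absorb it into $K$. The result still has grade $j$. If there was a coarse factor, then $\omega\pl r_0^{1/2}$ by \eqref{eq:grade}. The change in the diagram is bounded by $C\omega$ times the convolution of $|c-\bar b|$ with a measure of bounded mass. It is therefore $\pl r_0^{1/2}\delta$ in $L^2$.
\item If the bands satisfy $\prod_lr_l^{s+1/2}<\varepsilon$, discard the diagram. By \eqref{eq:band} and \eqref{eq:grade}, it is $\pl\varepsilon$.
\item Otherwise, apply Lemma \ref{lem:realise}. Add $F$ to $G^\alpha$, and put the new diagrams in $\mathcal D_{j+1}$. In this case
\[
(\E F^2)^{1/2}\pl\prod_lr_l^{-1/2}\le\varepsilon^{-1/(2s+1)}.
\]
\end{enumerate}
The number of rounds depends only on $d$ and $s$. Hence there are $\pl1$ diagrams in total, and all implied constants depend only on $d,s,R$. Every diagram in $\mathcal D_m$ is $\pl r_0^{m/2}\pl\varepsilon$. Adding the errors and dividing by $\mu\ge\mu_-$ proves the first bound. Adding the $L^2$ norms proves the second.
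\end{proof}

\section{Proofs for Section \ref{sec:theory}}

\subsection{The Upper Bound}\label{app:upper}
Condition on the path up to the start of a block. One unit of time later, the state has density at most $C\mu$. The statistics of the block depend only on the path from that time on. Their conditional mean squared errors are therefore at most $C$ times the stationary ones, with $c$ regarded as fixed. We may thus compute under stationarity.

\begin{proof}[Proof of Proposition \ref{prop:pilot}]
Let $P\lesssim r_0^{-2d}$ be the length of the vector $e$, and fix a coordinate $\alpha$. Let $\mathbf t$ be the vector of Fourier coefficients of $\bar b^\alpha$ in this basis. The Fourier transform of $\varphi$ decays rapidly, so $\|\bar b^\alpha-e^\top\mathbf t\|_\infty\lesssim\varepsilon$. In block $k$, with $\delta=\|c_{k-1}-\bar b\|_{L^2}$,
\[
\E[S^\alpha-\hat M\mathbf t]=\int e\,\Big[(b-\varphi_{r_*}*b)^\alpha+(\varphi_{r_*}*b-\bar b-\Gamma)^\alpha+(\bar b^\alpha-e^\top\mathbf t)\Big]\dd\mu .
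\]
Since $\|e_i\mu\|_{C^{s+1}}\lesssim r_0^{-2s-2}$ and $r_*^{2s+1}\asymp\varepsilon$, the first part has norm $\lesssim P^{1/2}r_0^{-2s-2}\varepsilon$ by \eqref{eq:band}. The other two parts have norm $\pl\varepsilon+r_0^{1/2}\delta$, by Bessel's inequality and Proposition \ref{prop:surrogate}. By \eqref{eq:var}, the variances of the coordinates of $S^\alpha-\hat M\mathbf t$ sum to $\pl P\varepsilon^{-2/(2s+1)}/T$.

The eigenvalues of $\E\hat M$ are at least $\mu_-$. By \eqref{eq:var} and Chebyshev's inequality, $\hat M$ has an eigenvalue below $\mu_-/2$ with probability $\lesssim P^2/T$. On that event the error of $c_k$ is bounded. On its complement, $|\hat M^{-1}S^\alpha-\mathbf t|\lesssim|S^\alpha-\hat M\mathbf t|$, and clipping does not increase the error.

Write $\delta_k^2=\E\|c_k-\bar b\|^2_{L^2}$. Note that
\[
\varepsilon=T^{-\eta}v_T,\qquad\varepsilon^{-1/(2s+1)}T^{-1/2}=T^{-\eta/(2s+1)}v_T,\qquad T^{-1/2}=T^{-2\eta}v_T .
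\]
Combining the preceding bounds, and using the definition of $\nu$, gives
\[
\delta_k\pl r_0^{1/2}\delta_{k-1}+r_0^{-(2d+2s+2)}T^{-\eta/(2s+1)}v_T\lesssim r_0^{1/2}\delta_{k-1}+T^{-\eta/(4s+2)}v_T .
\]
Since $\delta_0\lesssim1$ and $r_0^{m/2}\lesssim\varepsilon$, we obtain $\delta_m\pl T^{-\eta/(4s+2)}v_T$, and so $\delta_m\lesssim v_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By linearity, assume that $\|A\|_{C^s}\le1$. Put $c=c_m$ and $\delta=\|c-\bar b\|_{L^2}$. Under stationarity, \eqref{eq:est} has mean $\int(c+\Gamma)^\top Ab\,\dd\mu$. Write
\[
b-c-\Gamma=(b-\varphi_{r_*}*b)+(\varphi_{r_*}*b-\bar b-\Gamma)+(\bar b-c).
\]
Apply \eqref{eq:band}, with $f=Ab\mu\in C^s$, to the first part, and Proposition \ref{prop:surrogate} to the second. The bias is then
\[
\lesssim r_*^{2s}+\Lambda^C(\varepsilon+r_0^{1/2}\delta)+\delta\lesssim v_T+\delta,
\]
because $r_*^{2s}\asymp T^{-4s\eta}=v_T$. Next, $\varepsilon^{-1/(2s+1)}=T^{2\eta-\eta/(2s+1)}$, so Proposition \ref{prop:surrogate} gives $\E|G|^2\lesssim T^{4\eta}$. By \eqref{eq:var}, the variance is $\lesssim T^{4\eta-1}=v_T^2$. Averaging over $c_m$ and applying Proposition \ref{prop:pilot} completes the proof.
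\end{proof}

\subsection{The Lower Bound}\label{app:lower}
\begin{proof}[Proof of Theorem \ref{thm:lower}]
Choose a smooth divergence-free field $\zeta$, compactly supported in $(0,1)^d$, such that $\int\zeta\zeta^\top$ is positive definite. Let $n=\lceil T^{1/(4s+2)}\rceil$ and $a_n=an^{-s}$, with $a>0$ a small constant. For signs $\varsigma_k$, $k\in\{0,\dots,n-1\}^d$, define
\[
b_\varsigma(x)=a_n\sum_k\varsigma_k\,\zeta(nx-k).
\]
These drifts belong to $\mathcal B$ if $a$ is small. They are divergence-free, so their invariant law is uniform. The value $Q_A(b_\varsigma)$ does not depend on $\varsigma$, and
\[
a_n^{-2}Q_A(b_\varsigma)\longrightarrow\int\operatorname{tr}\Big(A(x)\int\zeta\zeta^\top\Big)\dd x>0 .
\]
Since $Q_A(0)=0$ and $a_n^2\asymp v_T$, Le Cam's argument reduces the theorem to the following claim. The $\chi^2$ divergence of the uniform mixture of the laws $\mathbb P_{b_\varsigma}$ from $\mathbb P_0$ is at most one.

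Let $\varsigma,\varsigma'$ be independent and uniform, and put $\Phi=b_\varsigma\cdot b_{\varsigma'}$. Girsanov's formula gives
\[
1+\chi^2=\E_{\varsigma,\varsigma'}\,\E_{b_\varsigma+b_{\varsigma'}}\exp\Big(\int_0^T\Phi(X_t)\,\dd t\Big).
\]
The inner expectation is $\int u_T\,\dd x$, where $\partial_tu=\frac12\Delta u+(b_\varsigma+b_{\varsigma'})\cdot\nabla u+\Phi u$ and $u_0=1$. As the drift is divergence-free,
\[
\frac12\frac{\dd}{\dd t}\|u\|_{L^2}^2=\int\Phi u^2-\frac12\int|\nabla u|^2 .
\]
Write $\Phi=\bar\Phi+\dv H$, where $\bar\Phi=\int\Phi$ and $H=\nabla\Delta^{-1}(\Phi-\bar\Phi)$. By Young's, H\"older's and Sobolev's inequalities,
\[
\int(\Phi-\bar\Phi)u^2=-2\int u\,H\cdot\nabla u\le\tfrac14\|\nabla u\|_{L^2}^2+C\|H\|_{L^d}^2\big(\|\nabla u\|_{L^2}^2+\|u\|_{L^2}^2\big).
\]
Since $\|H\|_\infty\lesssim a_n^2\to0$, the gradient terms are absorbed. The inner expectation is therefore at most $\exp(T\bar\Phi+CT\|H\|^2_{L^d})$.

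The signs $\xi_k=\varsigma_k\varsigma_k'$ are independent, and $\bar\Phi=a_n^2n^{-d}\|\zeta\|_{L^2}^2\sum_k\xi_k$. Hence
\[
\E e^{2T\bar\Phi}\le\exp(CT^2a_n^4n^{-d})\le e^{Ca^4},
\]
where we have used $4s+d\ge8s+4$. Similarly, $H=\sum_k\xi_kH_k$. The gradient of the Green function of the torus is $O(\operatorname{dist}^{1-d})$, so
\[
|H_k(x)|\lesssim a_n^2n^{-1}\big(1+n\operatorname{dist}(x,k/n)\big)^{1-d},\qquad\sum_k|H_k(x)|^2\lesssim a_n^4n^{-2}.
\]
For $j\ge d$, Khintchine's inequality gives $\E\|H\|_{L^d}^j\le\E\|H\|_{L^j}^j\le(C\sqrt j\,a_n^2/n)^j$. Since $Ta_n^4n^{-2}\le a^4$, it follows that $\E\exp(2CT\|H\|^2_{L^d})\le1+C'a^4$ for small $a$. The Cauchy--Schwarz inequality now gives $\chi^2\lesssim a^4$, which proves the claim.
\end{proof}

\section{Proofs for Section \ref{sec:app}}\label{app:app}

\begin{proof}[Proof of Corollary \ref{cor:bellman}]
Put $f=\ell-\lambda V+\frac12\Delta V$ and $A=\nabla V\,\nabla V^\top$. Then
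\[
\mathcal R(V)=\int f^2\dd\mu+2\int f\,\nabla V\cdot b\,\dd\mu+Q_A(b).
\]
The first two terms are estimated without bias by the time averages of $f^2(X_t)\,\dd t$ and $2(f\nabla V)(X_t)\cdot\dd X_t$. By \eqref{eq:var}, their errors are $O(T^{-1/2})=o(v_T)$. The upper and lower bounds thus follow from Theorems \ref{thm:upper} and \ref{thm:lower}.

On a finite-dimensional space, $\mathcal R$ is a quadratic polynomial in the coordinates of $V$. Each of its finitely many coefficients is a sum of terms of the three types above. Estimating them gives a polynomial $\hat{\mathcal R}$ with $\E\sup_{\mathcal V}|\hat{\mathcal R}-\mathcal R|=O(v_T)$. Take $\hat V$ to be a measurable minimiser of $\hat{\mathcal R}$ over $\mathcal V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ep}]
For divergence-free drifts, $\mathsf e(b)=2Q_{I_d}(b)$, so the lower bound follows from Theorem \ref{thm:lower}.

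For the upper bound, note that $\dv\big(\mu(b-b^*)\big)=0$ and $b+b^*=\nabla\log\mu$. These two fields are therefore orthogonal in $L^2(\mu)$, and
\[
\mathsf e(b)=\tfrac12\int|b-b^*|^2\dd\mu=Q_{I_d}(b)-\Psi(0),\qquad\Psi(u)=\int b\cdot P_u^*b^*\,\dd\mu .
\]
By Theorem \ref{thm:upper}, it suffices to estimate $\Psi(0)$. This is the part of the entropy production that is visible in short-time correlations \cite{VSR}.

Let $k$ be the smallest integer greater than $s/2$. Then $2k-2<s$, so $\|L^kf\|_\infty\lesssim\|f\|_{C^{2k}}$. For $u\le1$, decompose $b=\varphi_{\sqrt u}*b+(b-\varphi_{\sqrt u}*b)$. The first part has $C^{2k}$ norm $\lesssim u^{s/2-k}$, and the second has supremum norm $\lesssim u^{s/2}$. By analyticity, $\|L^kP_ub\|_{L^2(\mu)}\lesssim u^{s/2-k}$. The same argument applies to $L^*$ and $b^*\in C^s$. Hence
\[
\Psi^{(2k)}(u)=\big\langle L^kP_{u/2}b,\ L^{*k}P^*_{u/2}b^*\big\rangle_{L^2(\mu)}\lesssim u^{s-2k}.
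\]
The derivatives of $\Psi$ at $u=1$ are bounded, and $\Psi$ is continuous at zero. Since $s<2k$ is not an integer, repeated integration shows that $\Psi(u)$ is a polynomial of degree less than $s$, with constant term $\Psi(0)$, plus $O(u^s)$.

Choose a smooth function $w$ on $[0,1]$, with integral one and $\int u^jw(u)\,\dd u=0$ for $1\le j<s$. Let $\tau=T^{-4\eta}$, and integrate along the reversed path:
\[
Y_t=\int_0^\tau\tau^{-1}w(u/\tau)\,\dd_uX_{t-u}.
\]
Then $\E|Y_t|^2\lesssim\tau^{-1}$ and $\E[Y_t\mid X_t=x]=\int_0^\tau\tau^{-1}w(u/\tau)P^*_ub^*(x)\,\dd u$. The estimator $(T-1)^{-1}\int_1^TY_t\cdot\dd X_t$ therefore has mean
\[
\int_0^\tau\tau^{-1}w(u/\tau)\Psi(u)\,\dd u=\Psi(0)+O(\tau^s).
\]
Its bias is $O(\tau^s)=O(v_T)$, and by \eqref{eq:var} its variance is $\lesssim(T\tau)^{-1}=v_T^2$.
\end{proof}

\end{document}
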